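\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PU}{{\rm PU}}
\newcommand{\U}{{\rm U}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Qab}{{\mathbb Q}^{\rm ab}}
\newcommand{\HC}{{\bf H}^n_{\mathbb C}}

\title[Finiteness theorems for hypergeometric lattices]
{Finiteness theorems for\\ complex hyperbolic hypergeometric lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $n\ge 2$, we bound the order of the complex reflection in all
hypergeometric lattices in ${\rm PU}(n,1)$. The bound extends to lattices
with abelian trace field and bounded generators. In ${\rm PU}(2,1)$, only
finitely many hypergeometric lattices satisfy a braid relation between
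adjacent reflections.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Schwarz's $(2,3,p)$ triangle group is the monodromy group of a hypergeometric
equation. It is a lattice in $\PU(1,1)$ for every $p\ge 7$, and by Takeuchi
\cite{Tak} it is non-arithmetic when $p$ is large. So one obtains infinitely
many classes of non-arithmetic lattices just by increasing the order of one
generator. Orbifold Dehn filling does the same in real hyperbolic $3$-space.

For $n\ge 2$ it is not known whether $\PU(n,1)$ contains infinitely many
commensurability classes of non-arithmetic lattices. The examples in
\cite{Mos80,DM,CHL,DPP,Der,Yu} give twenty-three classes for $n=2$ and two for
$n=3$. They come from families of groups in which the order $p$ of a complex
reflection is a parameter, but every such family runs out of lattices. This
has been proved one family at a time, by showing that the later groups are not
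discrete: see Mostow \cite{Mos88} for the Deligne--Mostow groups, and Deraux,
Parker and Paupert \cite{Census} for the sporadic groups of \cite{PP}. For
triangle groups generated by involutions, Liao and Parker \cite{LP} give
further non-discreteness results, and Stover \cite{Sto} has finiteness
theorems for the arithmetic ones.

Parker \cite{Par} showed that each of the twenty-two classes in \cite{DPP}
contains the monodromy group of a third order hypergeometric equation. He asked
whether other higher hypergeometric equations have non-arithmetic monodromy,
and suggested them as a source of new lattices. These equations depend on five
real parameters, and those of order $n+1$ on $2n+1$. Discreteness alone cannot
bound $p$ in such generality, since reflections with distant mirrors generate
discrete groups whatever their order.

We prove that the mechanism behind Schwarz's examples is absent in every
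complex dimension $n\ge2$. Let $k_\Gamma$ be the adjoint trace field of a
lattice $\Gamma$, and call $[k_\Gamma\Qab:\Qab]$ its {\bf cyclotomic degree}.
All the non-arithmetic lattices mentioned above have cyclotomic degree $1$.

\begin{theorem}\label{thm-main}
Given $n\ge 2$ and $k$, $D$, $R$, there is a number $P$ with the following
property. Let $\Gamma<\PU(n,1)$ be a lattice of cyclotomic degree at most $D$,
generated by $k$ elements that move a common point by at most $R$. Then every
complex reflection among these generators has order at most $P$.
\end{theorem}

By a {\bf hypergeometric lattice} we mean a lattice in $\PU(n,1)$ which is the
projective monodromy group of a hypergeometric equation of order $n+1$ with
real parameters. It has generators $A$ and $B$ for which $C=BA^{-1}$ is a
complex reflection or is unipotent.

\begin{corollary}\label{cor-main}
\begin{enumerate}
\item[(1)] For each $n\ge 2$, the complex reflections $C$ of the
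hypergeometric lattices in $\PU(n,1)$ have bounded order.
\item[(2)] There is a number $P$ such that, whatever the braiding parameters
$(a,b,c;d)$, a triangle group generated by complex reflections of order $p>P$
is not a lattice in $\PU(2,1)$.
\end{enumerate}
\end{corollary}

In dimension two, one further hypothesis gives finiteness outright.

\begin{theorem}\label{thm-finite}
Up to scalar shift, there are only finitely many hypergeometric lattices in
$\PU(2,1)$ for which $C\cdot ACA^{-1}$ is not loxodromic. In particular, there
are only finitely many in which $C$ and $ACA^{-1}$ satisfy a braid relation.
\end{theorem}

No bound on the length of the braid relation is assumed. Every non-arithmetic
lattice in the tables of \cite{Par}, apart from ${\mathcal T}(4,{\bf E}_2)$,
is shown there to be commensurable to a group satisfying this hypothesis.
We have not been able to remove it, so the finiteness of the set of all
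hypergeometric lattices remains open. Section~\ref{sec-remaining} describes the
families that are left. Our constants are not effective.

The proofs rest on the following idea. By the Schwarz lemma, Galois conjugation
of a lattice does not increase translation lengths, a principle that goes back
to the modular embeddings of Cohen and Wolfart \cite{CW}. When $p$ tends to
infinity, the Galois conjugates fill out an arc of representations that passes
through the limit group, and the angle of the reflection varies along it to
first order. All translation lengths are therefore stationary on this arc. A
calculation with three reflections shows that this forces the limit group to
preserve a complex line, and a lattice cannot be close to such a group when
$n\ge2$. The combination of Loxton's theorem with the distribution of torsion
points that produces the arc is used in other settings by Dvornicich and
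Zannier \cite{DZ} and by Bajpai, Das, Kedlaya and Mello \cite{BDKM}.

Section~\ref{sec-groups} recalls hypergeometric groups and triangle groups.
Section~\ref{sec-galois} compares a lattice with its Galois conjugates, and
Section~\ref{sec-limits} studies limits of lattices. The results above are
proved in Section~\ref{sec-proofs}.

\section{Hypergeometric groups and triangle groups}\label{sec-groups}

\subsection{Isometries}

Throughout, $n\ge 2$. We write $r(g)$ for the spectral radius of a matrix $g$.
An element of $\U(n,1)$ is loxodromic if and only if $r(g)>1$. In a lattice,
each non-loxodromic element has a unipotent power, so the ratios of its
eigenvalues are roots of unity.

Suppose that $I+N$ preserves a non-degenerate Hermitian form and that $N$ has
rank one. Put $c=\det(I+N)$. Then
\begin{equation}\label{eq-N}
N=\eta\langle\,\cdot\,,v\rangle v,\qquad
(I+N)^m=I+[m]N,\qquad [m]=1+c+\cdots+c^{m-1},
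\end{equation}
for some scalar $\eta$ and vector $v$. When $c\ne1$ we call $I+N$ a complex
reflection; in $\U(n,1)$ it may fix either a hyperplane or a point of $\HC$.
When $c=1$ it is a vertical translation: $v$ is null and we may take
$\eta=\pm i$, with the same sign for conjugate elements.

The next lemma is a case of Breuillard and Fujiwara \cite[Theorem 1.4]{BF}.

\begin{lemma}\label{lem-bf}
There is a constant $R_0$ such that, if $S\subset\PU(n,1)$ is finite and no
element of $S\cup S^2$ is loxodromic, then some point of $\HC$ is moved by at
most $R_0$ by every element of $S$.
\end{lemma}

\subsection{Hypergeometric groups}

We follow Beukers and Heckman \cite{BH}. Let $a_1,\ldots,a_{n+1}$ and
$b_1,\ldots,b_{n+1}$ be complex numbers of modulus one, with $a_j\ne b_l$ for
all $j$, $l$. The monodromy group of the corresponding hypergeometric equation
is generated by the companion matrices $A$ and $B$ of $\prod(X-a_j)$ and
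$\prod(X-b_j)$. It is irreducible and preserves a non-degenerate Hermitian
form. If $C=BA^{-1}$, then $C-I$ has rank one. A scalar shift multiplies all
the $a_j$ and $b_j$ by the same number, and we use it to arrange that
$\det A=1$. Then $\det B=\det C$.

None of $A$, $B$, $C$ is loxodromic. So, for a hypergeometric lattice, all the
$a_j$ and $b_j$ are roots of unity, and the cyclotomic degree is $1$.

\begin{lemma}\label{lem-g}
Let $n=2$ and put $g=\tr B-\tr A$. Then $r(CACA^{-1})=1$ if and only if
$|g|\le2$.
\end{lemma}

\begin{proof}
Write $C=I+N$ and $c=\det C$, so that $C^{-1}=I-c^{-1}N$. From $B=CA$ we get
$\tr(NA)=g$ and $\tr(NA^{-1})=-c\bar g$. Since $N$ has rank one,
$\tr(NANA^{-1})=-c|g|^2$. So the eigenvalues of $CACA^{-1}$ are $1$ and the
roots of $X^2-c(2-|g|^2)X+c^2$.
\end{proof}

If $C$ and $C'=ACA^{-1}$ satisfy a braid relation, then a power of $CC'$
commutes with both of them. Were $CC'$ loxodromic, $C$ and $C'$ would fix its
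axis pointwise, which is absurd. So the second statement of
Theorem~\ref{thm-finite} follows from the first.

\subsection{Triangle groups}\label{sec-triangle}

We use the notation of \cite[Section 3]{Par}. Three complex reflections $R_1$,
$R_2$, $R_3$ in $\U(2,1)$ with angle $\pm2\pi/p$ are described by complex
numbers $\rho$, $\sigma$, $\tau$. The group has braiding parameters
$(a,b,c;d)$, all integers at least $2$, when
$$
|\sigma|=2\cos\frac\pi a,\quad |\tau|=2\cos\frac\pi b,\quad
|\rho|=2\cos\frac\pi c,\quad |\sigma\tau-\bar\rho|=2\cos\frac\pi d.
$$
In that case no product $R_jR_l$ is loxodromic. The trace of any word is a
polynomial in $e^{\pm2\pi i/p}$, $|\rho|^2$, $|\sigma|^2$, $|\tau|^2$,
$\rho\sigma\tau$ and $\overline{\rho\sigma\tau}$. The modulus and real part of
$\rho\sigma\tau$ lie in $\Qab$. So a lattice of this kind has cyclotomic degree
at most $2$.

\section{Galois conjugates}\label{sec-galois}

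A {\bf lift} of a lattice $\Gamma<\PU(n,1)$ is a finitely generated subgroup of
$\U(n,1)$ that projects onto $\Gamma$, and in which every determinant is a root
of unity.

\begin{proposition}\label{prop-dom}
Let $G$ be a lift of a lattice. Then all traces in $G$ are algebraic integers.
For each automorphism $\sigma$ of ${\mathbb C}$, the group $G^\sigma$ preserves
a non-degenerate Hermitian form, and
$$
r(g^\sigma)\le r(g)\qquad\hbox{for all }g\in G.
$$
\end{proposition}

The point is to show that the Hodge structure attached to $G^\sigma$ has weight
one. For compact surfaces this follows from the work of Langer and Simpson
\cite{LS}. In general we use the following Ax--Schanuel theorem; Khelifa
\cite{Kh} makes a related use of Ax--Schanuel to bound period images.

\begin{theorem}[Bl\'azquez-Sanz, Casale, Freitag and Nagloo
{\cite[Theorem A]{BCFN}}]\label{thm-as}
Let $\mathcal P\to Y$ be an algebraic principal $H$-bundle with a flat
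connection whose Galois group is the semisimple group $H$. Let
$W\subset\mathcal P$ be an irreducible algebraic subvariety, and let $W_0$ be
an irreducible analytic subvariety of the intersection of $W$ with a horizontal
leaf. If $\dim W_0>\dim W-\dim H$, then $W_0$ projects into an algebraic
subvariety of $Y$ on which the Galois group is a proper subgroup of $H$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop-dom}]
Adjoint traces of lattices are algebraic integers \cite[Theorem 1.5]{BFMS}, by
the theorem of Esnault and Groechenig \cite{EG}. So ratios of eigenvalues are
algebraic integers. As determinants are roots of unity, so are the eigenvalues
themselves.

Choose a normal, torsion-free subgroup $G_0<G$ of finite index, with unipotent
cusp groups, and let $X=G_0\backslash\HC$. This is a smooth quasi-projective
variety. Let $V$ be the local system on $X$ given by $G_0^\sigma$. Its
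monodromy is faithful, and is Zariski dense in ${\rm SL}(n+1,{\mathbb C})$. By
local rigidity and theorems of Simpson and Mochizuki, $V$ underlies a
polarisable complex variation of Hodge structure, with algebraic Hodge
filtration; see \cite[Section 4.2]{BU} or \cite[Section 2.2]{HZ}. Since $V$ is
irreducible, this structure is unique up to renumbering, and its polarisation
is unique up to a positive multiple. So both are equivariant under all of $G$.
In particular, $G^\sigma$ preserves a non-degenerate Hermitian form.

Let $E$ be the smallest non-zero step of the Hodge filtration, and let $E'$ be
the next step. We claim that $E'=V$. Let $Y\to X$ be the bundle of lines in
$E$, so that $\dim Y\ge n$. A flat trivialisation of $V$ gives a holomorphic
map $\delta$ from the universal cover of $Y$ to ${\bf P}^n_{\mathbb C}$. By
Griffiths transversality, the image of $d\delta$ is tangent to ${\bf P}(E')$.
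So it is enough to show that $\delta$ has rank $n$ somewhere.

Suppose not. Then all components of the fibres of $\delta$ have dimension
greater than $\dim Y-n$. Let $\mathcal P\to Y$ be the bundle of projective
frames of $V$, with group $H={\rm PGL}(n+1,{\mathbb C})$. The frames in which
the tautological line has given coordinates form a subvariety $W$ of
codimension $n$, and $W$ meets a leaf along a fibre of $\delta$. By
Theorem~\ref{thm-as}, each component of such a fibre projects into an algebraic
subvariety of $Y$ whose monodromy is not Zariski dense. This subvariety has an
image of positive dimension in $X$, because $\delta$ is injective on the fibres
of $Y\to X$. Hence every point of $X$ lies on an algebraic curve whose
normalisation has non-dense monodromy.

Algebraic curves in $X$ fall into countably many families. So one of these
curves belongs to a topologically locally trivial family of smooth curves whose
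total space dominates $X$. The fundamental group of the total space maps onto a
subgroup of finite index in $G_0$, and the image of the fundamental group of
the curve is normal in that subgroup. Being normal and not dense, this image is
central, hence trivial. The curve then lifts to the ball, and so is mapped to a
point by Liouville's theorem. This contradiction proves the claim.

If $E=V$, the Hermitian form is definite and $r(g^\sigma)=1$. Otherwise $E$
defines a $G$-equivariant holomorphic map $f$ from $\HC$ to the bounded
symmetric domain of some $\U(p,q)$. In any such domain, including $\HC$, the
Kobayashi distance from $o$ to $go$ is $\log\|g\|$, where the operator norm is
taken in the definite form associated with $o$. Holomorphic maps do not
increase this distance. Using $o$ and $f(o)$ as base points, we get
$\|(g^\sigma)^m\|\le\|g^m\|$ for all $m$. Take $m$th roots and let
$m\to\infty$.
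\end{proof}

\section{Limits of lattices}\label{sec-limits}

Let $F$ be a free group of finite rank. We call a sequence of homomorphisms
$\rho_i:F\to\U(n,1)$ {\bf admissible} if it converges to some $\rho$, and the
groups $\rho_i(F)$ are lifts of lattices $\Gamma_i$ of bounded cyclotomic
degree. If elements $g_i\in\rho_i(F)$ converge, we may add a generator to $F$
and send it to $g_i$; the sequence stays admissible. We pass to subsequences
freely.

\subsection{Arcs of Galois conjugates}

Let $\chi_i$ and $\chi$ be the characters of $\rho_i$ and $\rho$. A character
$\psi$ of $F$ determines the characteristic polynomial of each $w\in F$, and we
write $r_\psi(w)$ for the largest modulus of a root. This is continuous in
$\psi$.

\begin{proposition}\label{prop-arc}
Let $(\rho_i)$ be admissible, and let $x_i$ be torsion points of a torus
$(S^1)^l$. After passing to a subsequence, the $x_i$ converge to a point $x$
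and lie in a coset $Z=x{\mathbb T}$ of a closed connected subgroup, and the
following statements hold. Here $\mathcal X$ is the set of accumulation points,
as $i\to\infty$, of the Galois conjugates $(\chi_i^\sigma,x_i^\sigma)$.
\begin{enumerate}
\item[(1)] $r_\psi(w)\le r(\rho(w))$ for all $(\psi,z)\in\mathcal X$ and all
$w\in F$.
\item[(2)] $(\chi_i,x_i)\in\mathcal X$ for every $i$.
\item[(3)] Each point of $Z$, and each Galois conjugate of a torsion point of
$Z$, is the second coordinate of a point of $\mathcal X$.
\item[(4)] For each $v$ in the Lie algebra of ${\mathbb T}$, there is a real
analytic arc of characters $\psi_t$, for $t$ near $0$, such that $\psi_0=\chi$
and $(\psi_t,x\exp tv)\in\mathcal X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Proposition~\ref{prop-dom} by continuity.

Suppose that $\sigma$ fixes $\Qab$ and $k_{\Gamma_i}$. By Zariski density,
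$\rho_i^\sigma$ is conjugate to the product of $\rho_i$, or of its dual, with a
scalar character. The $(n+1)$st power of that character is determined by
$\det\rho_i$. So the number $d$ of conjugates of $\chi_i$ over $\Qab$ is
bounded, and we may suppose it constant.

A character $\psi$ is a polynomial function of its values on finitely many
words $w$. As coordinates $y_j(\psi)$ we use $\psi(w)+\psi(w^{-1})$ and
$\sqrt{-1}\,(\psi(w)-\psi(w^{-1}))$ for these words. By
Proposition~\ref{prop-dom}, the coordinates of every conjugate of $\chi_i$ are
real algebraic integers, bounded independently of $i$. Form the polynomial
$$
Q_i=\prod_\psi\Bigl(X-\sum_j U_j\,y_j(\psi)\Bigr),
$$
where $\psi$ runs over the $d$ conjugates of $\chi_i$ over $\Qab$. Its
coefficients are cyclotomic integers whose conjugates are uniformly bounded. By
Loxton's theorem \cite{Lox}, each is a sum of a bounded number of roots of
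unity. We may suppose that these numbers do not depend on $i$. Append all these
roots of unity to $x_i$, to get a torsion point $\tilde x_i$ of a larger torus.
Then $Q_i=Q(\tilde x_i)$, where the coefficients of $Q$ are fixed sums of
coordinates. We may suppose that $\tilde x_i\to\tilde x$.

By a diagonal argument, we may also suppose that each character of the larger
torus is either constant on the $\tilde x_i$, or takes values on them whose
orders tend to infinity. The characters of the first kind form a saturated
subgroup, so their common kernel $\tilde{\mathbb T}$ is connected. The
$\tilde x_i$ lie in the torsion coset $\tilde Z=\tilde x\tilde{\mathbb T}$. Let
$K$ be a cyclotomic field that contains $\sqrt{-1}$ and the coordinates of
$\tilde x_1$. A character of the second kind has average tending to zero over
the $K$-conjugates of $\tilde x_i$. By Weyl's criterion these conjugates become
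equidistributed in $\tilde Z$, as in \cite{Bilu}. The same applies to
$\tilde x_i^\sigma$ and $\tilde Z^\sigma$, for any fixed $\sigma$. Let
${\mathbb T}$ and $Z$ be the projections of $\tilde{\mathbb T}$ and $\tilde Z$.
Then (3) holds.

For $\tilde z\in\tilde Z$ with projection $z$, the polynomial $Q(\tilde z)$ is
a limit of $K$-conjugates of the $Q_i$. So it is a product of $d$ factors
$X-\sum U_jy_j(\psi)$, where the $y_j(\psi)$ are real and
$(\psi,z)\in\mathcal X$. Taking $\tilde z=\tilde x_i$ gives (2).

Now lift $v$ to $\tilde v$ and take $\tilde z=\tilde x\exp t\tilde v$. Each
coordinate of each of the $d$ factors is a root of a monic polynomial that is
analytic in $t$ and has only real roots. By Rellich's theorem, the roots of
such a polynomial are analytic functions of $t$. There are finitely many ways
to assemble these functions into $d$ linear factors. One of them gives
$Q(\tilde z)$ for uncountably many $t$, and hence for all $t$. At $t=0$ one of
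the factors corresponds to $\chi$. This proves (4).
\end{proof}

Any closed condition satisfied by all the $(\chi_i^\sigma,x_i^\sigma)$ holds on
$\mathcal X$, and therefore along the arcs in (4).

\subsection{The geometric limit}

We may suppose that the $\Gamma_i$ converge in the Chabauty topology to a
closed subgroup $\Gamma_\infty<\PU(n,1)$. It contains the image of $\rho$.

\begin{lemma}\label{lem-discrete}
The group $\Gamma_\infty$ is non-elementary and discrete, and has no
non-trivial finite normal subgroup. Some neighbourhood of the identity meets
$\Gamma_i$ trivially for all large $i$.
\end{lemma}

\begin{proof}
If $\rho(F)$ were elementary, $F$ would have a subgroup $F'$ of index at most
two such that $\rho([F',F'])$ contains no loxodromic element. By
Proposition~\ref{prop-arc}~(1) and (2), neither would $\rho_i([F',F'])$. But
this group projects to an infinite normal subgroup of a lattice.

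By the Zassenhaus lemma, the identity component of $\Gamma_\infty$ is
nilpotent. Its limit set is invariant under $\Gamma_\infty$ and has at most two
points, so is empty. Hence the identity component is compact. Let $M$ be any
compact, open, normal subgroup of $\Gamma_\infty$. Choose a compact
neighbourhood $\mathcal U$ of $M$ with $\mathcal U\cap\Gamma_\infty=M$. The
finite sets $\Gamma_i\cap\mathcal U$ converge to $M$. For large $i$ they are
therefore closed under multiplication and under conjugation by the generators
of $\Gamma_i$. So they are finite normal subgroups of $\Gamma_i$, and are
trivial. Thus $M$ is trivial, and the remaining statements follow.
\end{proof}

The next proposition is close to the theorem of Guilloux and Weisman \cite{GW}
on convergence of limit sets. We give a direct proof.

\begin{proposition}\label{prop-line}
The group $\Gamma_\infty$ does not preserve a complex line.
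\end{proposition}

\begin{proof}
Suppose that it preserves $L$. By Lemma~\ref{lem-discrete}, it acts on $L$
faithfully, as a Fuchsian group. Let $\Delta$ be the fundamental group of a
compact, $\pi_1$-injective suborbifold of $\Gamma_\infty\backslash L$, large
enough that $\Delta$ contains the image of $\rho$. Boundary curves of this
suborbifold are simple. So $\Delta$ contains the full
$\Gamma_\infty$-stabiliser of each of its parabolic fixed points.

The group $\Delta$ is finitely presented and the $\Gamma_i$ are uniformly
discrete. So for large $i$ there are homomorphisms $\phi_i:\Delta\to\Gamma_i$
that converge to the inclusion and satisfy $\phi_i\circ\rho=\rho_i$
projectively. They are surjective. Fix a point $o\in L$ in the convex hull of
the limit set of $\Delta$. We identify $\HC$ with the unit ball centred at $o$.

Let $\Pi<\Delta$ be a maximal parabolic subgroup, with fixed point $\xi$, and
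let $p_i\in\Pi$. The elements $\phi_i(p_i)$ commute with $\phi_i(\Pi)$. So a
boundary accumulation point of $\phi_i(p_i)o$ is fixed by $\Pi$, and must be
$\xi$. An accumulation point of $\phi_i(p_i)$ in $\PU(n,1)$ lies in
$\Gamma_\infty$ and commutes with $\Pi$, so belongs to $\Pi$. By uniform
discreteness we obtain:
\begin{enumerate}
\item[$(*)$] either $\phi_i(p_i)o\to\xi$, or there is $p\in\Pi$ with
$\phi_i(p_i)=\phi_i(p)$ for infinitely many $i$.
\end{enumerate}

Since $\Delta$ is geometrically finite, there is a constant $\kappa$ such that
the convex hull, less an invariant family of disjoint open horodiscs, lies
within $\kappa$ of $\Delta o$. Fix a large number $\ell$. Given
$\gamma\in\Gamma_i$, choose $s\in\phi_i^{-1}(\gamma)$ with $d(o,so)$ minimal,
and suppose that $d(o,so)\ge\ell$. Cut the segment $[o,so]$ as follows. From
each cut point advance by $\ell$, and then continue to the first point outside
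the horodiscs. If less than $\ell$ remains, continue to the end. Replacing the
cut points by nearby points of $\Delta o$, we get $s=s_1\cdots s_m$ with these
properties:
\begin{enumerate}
\item[(a)] $d(o,s_jo)\ge\ell-2\kappa$, and the Gromov products
$(s_j^{-1}o\,|\,s_{j+1}o)_o$ are at most $3\kappa$;
\item[(b)] $s_j\in\mathcal E\,\Pi\,\mathcal E$, where $\mathcal E$ is a finite
symmetric set depending only on $\ell$, and $\Pi$ is trivial or is one of
finitely many maximal parabolic subgroups;
\item[(c)] $d(o,s_jo)\le d(o,s'o)+4\kappa$ whenever $\phi_i(s')=\phi_i(s_j)$.
\end{enumerate}
The last property comes from the minimality of $s$.

We claim that the Euclidean distance between $\phi_i(u)o$ and $uo$ tends to
zero as $i\to\infty$, uniformly over the elements $u$ satisfying (b) and (c).
If not, there are counterexamples $u_i=ep_ie'$ with $e$, $e'$ fixed and
$p_i\to\infty$ in $\Pi$. Property (c) excludes the second alternative of $(*)$.
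So both $\phi_i(u_i)o$ and $u_io$ tend to $e\xi$, a contradiction. The claim
applies equally to the inverses of these elements.

The distance from $o$ and the Gromov product extend continuously to the closed
ball, with values in $[0,\infty]$. So for large $i$ the elements $\phi_i(s_j)$
satisfy (a), with the constants changed by at most $1$. The local-to-global
principle for broken geodesics now gives
$(\phi_i(s_1)o\,|\,\gamma o)_o\ge\ell-\kappa'$, where $\kappa'$ does not depend
on $\ell$. If $\ell$ is large, $\gamma o$ is therefore close to $\phi_i(s_1)o$
in the Euclidean metric, and this point is close to $s_1o\in L$. Only finitely
many $s$ have $d(o,so)<\ell$, and for these $\phi_i(s)o\to so$.

Thus for large $i$ the whole orbit $\Gamma_io$ lies in any prescribed Euclidean
neighbourhood of $L$. Since $n\ge2$, the limit set of $\Gamma_i$ is not the
whole sphere. This is impossible for a lattice.
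\end{proof}

\section{The finiteness theorems}\label{sec-proofs}

\subsection{Three reflections}

\begin{proposition}\label{prop-three}
Let $(\rho_i)$ be admissible and let $w_1,w_2,w_3\in F$. Suppose that the
$\rho_i(w_j)$ are complex reflections with a common determinant $c_i$. Suppose
also that the $\rho(w_j)$ are conjugate vertical translations with distinct
fixed points. Then these three points lie on the boundary of a complex line.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop-arc} with $x_i=c_i$. Since $c_i\ne1$ and
$c_i\to1$, we have ${\mathbb T}=S^1$. So there is an analytic arc $\psi_t$ in
$\mathcal X$ along which $c=e^{it}$. A prime will denote the derivative at
$t=0$.

In each Galois conjugate of $\rho_i$, and in $\rho$, write the image of $w_j$
as $I+N_j$, and put
$$
s_{jl}=\tr(N_jN_l),\qquad S=s_{12}+s_{23}+s_{31},\qquad \tau=\tr(N_1N_2N_3).
$$
These are linear combinations of values of the character, so they are analytic
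along the arc. From \eqref{eq-N} we obtain
\begin{equation}\label{eq-tau}
|\tau|^2=|s_{12}s_{23}s_{31}|.
\end{equation}
At $t=0$ we have $N_j=\pm i\langle\,\cdot\,,v_j\rangle v_j$, with a common sign
and with pairwise independent null vectors $v_j$. Hence
$$
s_{jl}=-|\langle v_j,v_l\rangle|^2<0,\qquad
\tau=\mp i\,\langle v_2,v_1\rangle\langle v_3,v_2\rangle\langle v_1,v_3\rangle
\ne0 .
$$
The Gram determinant of the $v_j$ is $\mp2\,\Im\tau$. Their span contains a
negative vector, so the form is non-degenerate on it. Therefore it suffices to
prove that $\Im\tau=0$ at $t=0$.

Let $u=w_1^m\cdots w_e^m$, where $e$ is $2$ or $3$ and $m$ is large. In each
Galois conjugate, $u$ preserves a Hermitian form and $u-I$ has rank at most
three. So along the arc its characteristic polynomial is
$$
(X-1)^{n-2}\bigl(X^3-TX^2+c^{em}\,\overline{T}X-c^{em}\bigr),
$$
where, by \eqref{eq-N},
$$
T=\begin{cases}
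3+2[m](c-1)+[m]^2s_{12} & \hbox{if } e=2,\\
3+3[m](c-1)+[m]^2S+[m]^3\tau & \hbox{if } e=3.
\end{cases}
$$
At $t=0$ we have $[m]=m$ and $[m]'=im(m-1)/2$. Thus $|T|$ has order $m^e$, and
$T'=O(m^{e+1})$. The largest root $\lambda$ is simple and satisfies
$\lambda=T-c^{em}\overline T/\lambda+c^{em}/\lambda^2$. This gives
$\lambda=T+O(1)$ and $\lambda'=T'+O(m)$. By Proposition~\ref{prop-arc}~(1),
$|\lambda|$ has a maximum at $t=0$, so $\Re(\bar\lambda\lambda')=0$. It follows
that
\begin{equation}\label{eq-stat}
\Re(\overline T\,T')=O(m^{e+1})\qquad\hbox{as } m\to\infty.
\end{equation}

When $e=2$, the left side of \eqref{eq-stat} is
$m^2(3+m^2s_{12})\Re(s_{12}')$. So $|s_{12}|'=0$. The same holds for $s_{23}$
and $s_{31}$, and then \eqref{eq-tau} gives $\Re(\bar\tau\tau')=0$.

When $e=3$, we have $T=3+m^2S+m^3\tau$ and
$$
T'=\tfrac32\,im^3(m-1)\tau+m^3\tau'+im^3S+O(m^2).
$$
Since $S$ is real at $t=0$,
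$$
\Re(\overline T\,T')
=m^6\Bigl(\Re(\bar\tau\tau')-\tfrac12\,S\,\Im\tau\Bigr)+O(m^5).
$$
By \eqref{eq-stat} the bracket vanishes. As $S<0$, we conclude that
$\Im\tau=0$.
\end{proof}

\subsection{The order of a reflection}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that there are lattices $\Gamma_i$ as in the theorem, in which the
first generator is a complex reflection whose order tends to infinity.
Conjugate them so that the generators move a fixed point by at most $R$. Lift
the first generator to a matrix $I+N_i$ with $N_i$ of rank one, and lift the
others to ${\rm SU}(n,1)$. A subsequence of the resulting homomorphisms is
admissible.

The limit $I+N$ of the first generator has infinite order in $\Gamma_\infty$,
since the $\Gamma_i$ are uniformly discrete. As $\Gamma_\infty$ is discrete,
$I+N$ is not elliptic. So it is a vertical translation. Let $\xi$ be its fixed
point. The orbit $\Gamma_\infty\xi$ is infinite, by Lemma~\ref{lem-discrete}.

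Take $h,h'\in\Gamma_\infty$ with $\xi$, $h\xi$, $h'\xi$ distinct. These
elements are limits of elements of the $\Gamma_i$, which we add to the
generators. Apply Proposition~\ref{prop-three} to the first generator and its
two conjugates. It shows that $h'\xi$ lies on the boundary of the complex line
through $\xi$ and $h\xi$. So the whole orbit lies there, and $\Gamma_\infty$
preserves this line. This contradicts Proposition~\ref{prop-line}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
For (1), apply Lemma~\ref{lem-bf} to $\{A,B^{-1}\}$. Then $A$, $B$ and $C$ move
a common point by at most $2R_0$, and the cyclotomic degree is $1$. For (2),
apply the lemma to $\{R_1,R_2,R_3\}$ and use Section~\ref{sec-triangle}.
\end{proof}

\subsection{Third order equations}

Let $n=2$. Consider an infinite sequence of hypergeometric lattices, with
generators $A_i$, $B_i$ and distinct parameters $x_i\in(S^1)^6$, normalised so
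that $\det A_i=1$. By Corollary~\ref{cor-main}, we may suppose that
$\det B_i=\det C_i$ is constant. By Lemma~\ref{lem-bf}, we may conjugate the
groups so as to obtain an admissible sequence. Let
$x=(a_1,a_2,a_3;b_1,b_2,b_3)$ and $Z=x{\mathbb T}$ be as in
Proposition~\ref{prop-arc}. The torus ${\mathbb T}$ is not trivial, and it does
not change when we pass to a subsequence. We write one-parameter subgroups of
${\mathbb T}$ as $t\mapsto(e^{im_jt};e^{im'_jt})$.

\begin{proposition}\label{prop-cluster}
For every one-parameter subgroup of ${\mathbb T}$ and every $\lambda\in S^1$,
$$
\sum_{a_j=\lambda}m_j=0\qquad\hbox{and}\qquad\sum_{b_j=\lambda}m'_j=0.
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-discrete} and Proposition~\ref{prop-line}, the group
$\Gamma_\infty$ either preserves a totally real plane or is Zariski dense.

In the first case $\lim A_i$ is a scalar multiple of a non-loxodromic element
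of ${\rm SO}(2,1)$. So it has finite order or a triple eigenvalue. If it has
finite order, the $A_i$ have bounded order, and all the $m_j$ vanish by
Proposition~\ref{prop-arc}~(3). If it has a triple eigenvalue, the statement
holds because the determinant is constant. The same applies to $B$.

In the second case, add generators so that $\rho(F)$ is Zariski dense in
${\rm PGL}(3,{\mathbb C})$. Let $\psi_t$ be the arc given by
Proposition~\ref{prop-arc}~(4). Since $\rho$ is irreducible, $\psi_t$ is the
character of an analytic arc of representations through $\rho$. To first order
this arc defines a homomorphism from $F$ to the tangent group
$\mathfrak{sl}(3,{\mathbb C})\rtimes{\rm PGL}(3,{\mathbb C})$. Let $\mathcal G$
be the Zariski closure of its image.

We claim that $\mathcal G$ is not the whole tangent group. On elements with
distinct eigenvalues $\lambda_j$, define
$\Phi=\prod_{j\ne l}(\log(\lambda_j/\lambda_l))'$. This is a non-zero rational
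function on the tangent group. If $\rho(w)$ is loxodromic, then along the arc
$w$ has two eigenvalues of the form $\lambda$ and $1/\bar\lambda$, with
$|\lambda|>1$. Their ratio $|\lambda|^2$ is maximal at $t=0$, so $\Phi$
vanishes at $w$. Such elements are Zariski dense in $\mathcal G$. Indeed, fix
one of them, $w$. For all $h\in F$ in a Zariski open set, $\rho(w^mh)$ is
loxodromic for large $m$, and the Zariski closure of these elements $w^mh$
contains $h$. This proves the claim.

The intersection $\mathcal G\cap\mathfrak{sl}(3,{\mathbb C})$ is invariant
under the adjoint action, so it is zero. Thus $\mathcal G$ is a Levi subgroup,
and is conjugate to ${\rm PGL}(3,{\mathbb C})$. In other words, to first order
the arc only changes $\rho$ by conjugation and by scalars. The determinant of
$A$ is constant, so its characteristic polynomial $\prod(X-a_je^{im_jt})$ is
stationary at $t=0$. This says that $\sum m_ja_j/(X-a_j)=0$, which is the
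required statement. The same applies to $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Suppose that there are infinitely many such lattices, and use the notation
above. By Proposition~\ref{prop-cluster}, for each $\lambda$ the product of the
coordinates with $a_j=\lambda$ is constant on $Z$, and so is a root of unity.
The same holds for the $b_j$. Hence $x$ is a torsion point.

No eigenvalue of $A_i$ is an eigenvalue of $B_i$. So a general non-trivial
one-parameter subgroup of ${\mathbb T}$, with integer exponents, satisfies
\begin{equation}\label{eq-irred}
(a_j,m_j)\ne(b_l,m'_l)\qquad\hbox{for all } j,\ l.
\end{equation}
Consider the Laurent polynomial
$$
g(z)=\sum_l b_lz^{m'_l}-\sum_j a_jz^{m_j}=\sum_e\gamma_ez^e .
$$
By Lemma~\ref{lem-g} and Proposition~\ref{prop-dom}, the inequality
$|\tr B-\tr A|\le2$ holds at all Galois conjugates of all the $x_i$. So, by
Proposition~\ref{prop-arc}~(3), every Galois conjugate of $g$ has modulus at
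most $2$ on the unit circle.

By Proposition~\ref{prop-cluster}, all the $a_j$ with $m_j\ne0$ equal the
repeated value $\lambda$ among $a_1,a_2,a_3$. Similarly, the $b_l$ with
$m_l'\ne0$ have a common value $\lambda'$. If an exponent $e\ne0$ occurs $\nu$
times among the $m_j$ and $\nu'$ times among the $m'_l$, then
$\gamma_e=\nu'\lambda'-\nu\lambda$. By \eqref{eq-irred}, this is non-zero
whenever $e$ occurs at all. The exponents sum to zero, so the extreme ones
satisfy $M>0>M'$.

We claim that $g=\gamma_Mz^M+\gamma_{M'}z^{M'}$, and that both coefficients are
roots of unity. This is Visser's argument \cite{Vis}. Average $z^{-M'}g(z)$
over the $M-M'$ solutions of $z^{M-M'}=\zeta$, where $|\zeta|=1$. The result is
$\gamma_M\zeta+\gamma_{M'}$. So $|\gamma_M|+|\gamma_{M'}|\le2$, and the same
holds for all conjugates. The norm of $\gamma_M\gamma_{M'}$ has modulus at
least one. Hence all conjugates of $\gamma_M$ and $\gamma_{M'}$ have modulus
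one, and these numbers are roots of unity. For the $\zeta$ that makes the
average have modulus $2$, the $M-M'$ values must all be equal to their average.
So the intermediate terms of $g$ vanish, as claimed.

Suppose that $\nu=2$ for some $e\ne0$. Then $\gamma_e$ is $-2\lambda$,
$\lambda'-2\lambda$ or $2(\lambda'-\lambda)$. The first and last are not units,
and the second has modulus one only if $\lambda'=\lambda$, which contradicts
\eqref{eq-irred}. Similarly $\nu'\ne2$. So each of $(m_j)$ and $(m'_l)$ is
either zero or, after reordering, $(M,-M,0)$.

If both are non-zero, then $0=\gamma_0=b_3-a_3$, contrary to \eqref{eq-irred}.
Otherwise, by symmetry, we may suppose that $(m'_l)$ is zero. Then
$b_1+b_2+b_3-a_3=0$. Four complex numbers of modulus one with sum zero cancel
in pairs, so $a_3=b_l$ for some $l$. This also contradicts \eqref{eq-irred}.
\end{proof}

\subsection{The remaining families}\label{sec-remaining}

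Proposition~\ref{prop-cluster} does not use the hypothesis of
Theorem~\ref{thm-finite}, so it describes what any infinite family of
hypergeometric lattices in $\PU(2,1)$ would have to look like. Along a
subsequence, the angle of $C$ is constant. For each of $A$ and $B$, either the
eigenvalues are constant, or two or three of them converge to a common value
while their product stays constant. The simplest case is that $B$ is fixed and
$A$ has eigenvalues $\lambda e^{it}$, $\lambda e^{-it}$, $a$ with $t\to0$.

Here the character is an even function of $t$, just as for Schwarz's triangle
groups. Translation lengths are then stationary automatically, and our method
gives no further information. We expect these families to contain only finitely
many lattices, but we have not proved it.

\end{document}
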